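\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Boundary regularity of stochastic PDEs\\ via a Gaussian barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gerencs\'er \cite{Ger}, solutions of semilinear SPDEs with
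gradient noise and Dirichlet conditions on a $\cC^1$ domain are bounded by a
positive power of the distance to the boundary. The exponent is at least
$e^{-c_0/\kappa}$, where $\kappa$ is the parabolicity constant.

We give a short proof, by comparison with an explicit barrier made of finitely
many Gaussian convolutions. It needs no stochastic flows, square root law, or
weighted $L_p$-theory. It also needs fewer assumptions: the gradient noise may be
infinite dimensional, and its coefficient need not be continuous in time.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G\subset\R^d$ be a bounded domain. This article is about the decay near
$\partial G$ of the solution of the stochastic partial differential equation
(SPDE)
\begin{equation}\label{eq:main}
\begin{aligned}
du&=(a^{ij}D_iD_ju+f(u,\nabla u))\,dt+(\sigma^{ik}D_iu+g^k(u))\,dW^k_t
&&\text{on }(0,T]\times G,\\
u&=0&&\text{on }(0,T]\times\partial G,\\
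u_0&=\psi&&\text{on }G,
\end{aligned}
\end{equation}
where repeated indices are summed. The variational theory \cite{Par,KR} provides
solutions, and the theory in weighted Sobolev spaces \cite{K94,Kim} describes
their smoothness inside $G$. Smoothness up to the boundary is known under
compatibility conditions on the noise, see \cite{Fla} and the recent Schauder
theory \cite{Du}. Without such conditions there is the following obstruction.

\begin{theorem}[\cite{K03a}]\label{thm:bad}
Let $\lambda>0$ be small enough, and let $u$ solve
$du=D^2u\,dt+\sqrt{2-\lambda}\,Du\,dW_t$ on the half-line, with zero boundary
value and a nonzero initial value $0\le\psi\in\cC_0^\infty(\R_+)$. With
probability one, at a dense set of times $t$ the function $x^{-\alpha}u_t(x)$ is
unbounded near $0$ for every $\alpha>e^{-1/(2\lambda)}$.
\end{theorem}

Some positive rate of decay nevertheless holds. Krylov \cite{K03b,K07} proved this
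for $d=1$ and coefficients independent of $x$, and Gerencs\'er
\cite[Thm~2.6]{Ger} proved it for \eqref{eq:main}. The latter proof is the only
one we know in this generality. It first removes $g$ by weighted $L_p$-theory and
interpolation. A stochastic flow then turns the equation into a PDE on a random
domain, a step justified through a Feynman--Kac formula. The random domain is
analysed by extending Krylov's square root law to inverse flows, and a hitting
estimate for diffusions finishes the argument. Flows are also the basis of the
recent H\"older estimates of \cite{ASV} for equations with gradient noise.

Our purpose is to prove the theorem of \cite{Ger} without this machinery. We
freeze the coefficients at a boundary point. On the whole space, the frozen
equation is solved by convolution with a Gaussian measure of random mean and
covariance. We start it from the constant $1$ and, once for each dyadic scale,
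multiply the solution by a cutoff that vanishes on a ball outside $G$. These
multiplications change nothing inside $G$, so the result is a nonnegative solution
of the frozen equation there, which we use as a barrier. An elementary inequality
for one Gaussian vector shows that the barrier becomes small. Since no boundary
condition is imposed on it, its gradient is easy to bound, and the error made by
freezing is just another free term. Besides stochastic calculus and variational
solvability, we use two earlier results: the maximum principle of \cite{K07} and
the global $L_\infty$ estimate for linear equations of \cite{DG}.

Several ideas are borrowed. That a solution loses a fixed proportion of its size
at each scale where the noise is moderate is the principle of \cite{K03b}, and it
also drives \cite{Ger}. The use of the maximum principle for this problem comes
from \cite{K07}. Freezing coefficients is classical, as is solving the frozen
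equation by a random shift, see \cite{K99}. Our Gaussian inequality is a drift
condition of Foster--Lyapunov type \cite{MT}. The use of one very high moment was
suggested by the Brownian pursuit problem \cite{Kes,LS}, where the survival
exponent grows logarithmically in the number of pursuers. The truncation in the
existence proof follows \cite{DG,Ger}.

Section~\ref{sec:form} contains the assumptions and the theorem. In
Section~\ref{sec:WP} we combine the two quoted results into a bound for
subsolutions and deduce well-posedness. Section~\ref{sec:proof} has four steps:
reducing to a local estimate for linear equations, studying the frozen equation,
building the barrier, and comparing the solution with it.

\section{Formulation}\label{sec:form}

Let $W^1,W^2,\dots$ be independent Wiener processes on a complete filtered
probability space $(\Omega,(\cF_t)_{t\ge0},P)$. We take the filtration to be
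right-continuous, since passing to $(\cF_{t+})$ does not change the solutions
defined below. A function of $(t,\omega)$ and further Euclidean variables is called
predictable if it is measurable for the product of the predictable and Borel
$\sigma$-algebras. Euclidean and $l_2$ norms are both written $|\cdot|$. The open
ball of radius $r$ around $x$ is $B_r(x)$, and $B_r=B_r(0)$. Constants denoted by
$N$ may change from line to line.

Fix $T>0$ and a bounded $\cC^1$ domain $G$, and put $Q_{T_0}=[T_0,T]\times G$.
The geometry enters the barrier through one consequence of the $\cC^1$ property:
there is an $r_G>0$ such that
\begin{equation}\label{eq:ball}
B_r(x_0)\setminus\overline G\ \text{ contains a ball of radius }r/4
\qquad\text{for all }x_0\in\partial G,\ r\le r_G.
\end{equation}
For an interval $J$ we write $\|v\|_{q,J}=\|v\|_{L_q(J\times G)}$, omitting $J$
when it is $[0,T]$. The Sobolev spaces on $G$ are denoted by $H^\gamma_p$, the
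closure of $\cC_0^\infty(G)$ in $H^1_2$ by $\dot H^1_2$, and the $L_2$ pairing by
$(\cdot,\cdot)$. Recall that $v\in H^1_2$ and $0\le v\le w\in\dot H^1_2$ imply
$v\in\dot H^1_2$.

The value of $v\in L_2(G)$ at $x$ means the limit of its averages over $B_r(x)$ as
$r\downarrow0$, or $0$ if there is no finite limit. This selects the continuous
representative whenever there is one. For a continuous $L_2$-valued function of
time, suprema over $J\times U$, with $J$ nondegenerate and $U\subset G$ open, then
agree with essential suprema.

\begin{definition}\label{def:sol}
A continuous adapted $L_2$-valued process $u$ is a solution of \eqref{eq:main} if
almost all of its paths are bounded and lie in $L_2([0,T],\dot H^1_2)$, and if for
each $\varphi\in\cC_0^\infty(G)$, almost surely for all $t\in[0,T]$,
\begin{align*}
(u_t,\varphi)=(\psi,\varphi)
&+\int_0^t\big[-(D_ju_s,D_i(a^{ij}_s\varphi))+(f_s(u_s,\nabla u_s),\varphi)\big]\,ds\\
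&+\int_0^t(\sigma^{ik}_sD_iu_s+g^k_s(u_s),\varphi)\,dW^k_s.
\end{align*}
\end{definition}

Only the symmetric part of $a$ matters here, so we take $a$ symmetric.

\begin{assumption}\label{as:coerc}
For some $\kappa>0$ one has $\bar a:=a-\frac12\sigma\sigma^*\ge\kappa I$ on
$[0,T]\times\Omega\times\overline G$.
\end{assumption}

\begin{assumption}\label{as:coeff}
The coefficients $a$ and $\sigma$ are predictable and, respectively, twice and
once continuously differentiable in $x\in\R^d$. The functions $|a|$, $|\nabla a|$,
$|\nabla^2a|$, $|\sigma|$, $|\nabla\sigma|$ are bounded by a constant $K$.
\end{assumption}

In particular $\bar a\le KI$ and $\kappa\le K$.

\begin{assumption}\label{as:nonlin}
One has $f(u,\nabla u)=f^0+\bar f(u)+D_i(\hat f^i(u))$ and $g(u)=g^0+\bar g(u)$.
Here $\bar f_t(x,y)$, $\hat f_t(x,y)$, $\bar g_t(x,y)$ are predictable, take values
in $\R$, $\R^d$, $l_2$, and vanish at $y=0$. For some constant $K'$, the functions
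$\hat f$ and $\bar g$ are $K'$-Lipschitz in $y$, and $\bar f-K'y$ is continuous and
nonincreasing in $y$. For every $n$, the function $\bar f$ is bounded on
$\{|y|\le n\}$, uniformly in $(t,\omega,x)$.
\end{assumption}

\begin{assumption}\label{as:data}
The initial value $\psi$ is $\cF_0$-measurable, $f^0=h^0+D_ih^i$, and
$h=(h^0,\dots,h^d)$ and $g^0$ are predictable. For some $q\in(d+2,\infty)$, almost
surely
\[
\|\psi\|_{L_\infty(G)}+\|(h,g^0)\|_q<\infty.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:coerc}--\ref{as:data}, equation \eqref{eq:main} has a
unique solution $u$. There is a constant $c_0=c_0(K,d,q)$ such that, with
$\alpha=e^{-c_0/\kappa}$, for every $T_0\in(0,T]$ almost surely
\[
\sup_{(t,x)\in Q_{T_0}}|u_t(x)|\,d(x,\partial G)^{-\alpha}<\infty.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm~2.6]{Ger}, including its lower bound on
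the exponent. The hypotheses made there on $a,\sigma,f,g$ imply Assumptions
\ref{as:coerc}--\ref{as:nonlin}, after splitting off the values at $y=0$ and
multiplying $K$ by a dimensional constant. The hypotheses on the data include, for
some $\bar\nu>0$ and all $p\in[2,\infty)$, that almost surely
\[
\psi\in H^{\bar\nu}_p,\qquad f^0\in L_{d+4}([0,T],H^{-1+\bar\nu}_{d+4}),\qquad
g^0\in L_{d+4}([0,T],H^{\bar\nu}_{d+4,d-1/2}).
\]
These give Assumption~\ref{as:data} with $q=d+4$. Indeed, $\psi$ is bounded by
Sobolev embedding. The weighted space $H^{\bar\nu}_{q,d-1/2}$ embeds in
$L_q(G,d(x,\partial G)^{-1/2}dx)$, hence in $L_q(G)$. Elements of $H^{-1}_q$ have
the form $h^0+D_ih^i$ with $h\in L_q$ of comparable norm. The $h$ of least norm
depends continuously on the element, so this choice is predictable.
\end{remark}

\begin{remark}
In \cite[Thm~2.6]{Ger} it is further assumed that $\sigma$ has only a finite
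number $d_1$ of nonzero columns and is H\"older continuous in time, that
$a\in\cC^{2+\nu}$ and $\sigma\in\cC^{3+\nu}$ in space, and that $\bar f$ grows
polynomially. None of this is needed here, and $\alpha$ depends on neither $d_1$
nor $\bar\nu$. Its dependence on $\kappa$ has the same form as the threshold in
Theorem~\ref{thm:bad}.
\end{remark}

\section{Existence and uniqueness}\label{sec:WP}

In the identity
\[
a^{ij}D_iD_ju=D_i(a^{ij}D_ju)-D_j(uD_ia^{ij})+uD_iD_ja^{ij},
\]
the last two terms can be absorbed into $\hat f$ and $\bar f$ by increasing $K'$.
From now on we therefore take the leading term of \eqref{eq:main} in divergence
form. The corresponding linear equation, with predictable free terms
$\Phi=(F^0,F^1,\dots,F^d,\Gamma)$, is
\begin{equation}\label{eq:lin}
dv=\big(D_i(a^{ij}D_jv+F^i)+F^0\big)\,dt+(\sigma^{ik}D_iv+\Gamma^k)\,dW^k_t.
\end{equation}
We say that $v$ \emph{satisfies} \eqref{eq:lin} on an interval $J$ if it is a
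continuous adapted $L_2$-valued process with paths in $L_2(J,H^1_2)$, the free
terms are almost surely in $L_2(J\times G)$, and \eqref{eq:lin} holds when tested
against $\cC_0^\infty(G)$. This involves no boundary condition. The word
\emph{solution} always includes the zero boundary condition, as in
Definition~\ref{def:sol}.

Here are the results that we quote. Assumptions \ref{as:coerc} and \ref{as:coeff}
are in force throughout.

\begin{theorem}[\cite{KR}]\label{thm:KR}
Let $\bA_t:\dot H^1_2\to H^{-1}_2$ and $\bB_t:\dot H^1_2\to L_2(G,l_2)$ be
continuous maps depending predictably on $(t,\omega)$. Suppose that
$\|\bA_t(v)\|_{H^{-1}_2}+\|\bB_t(v)\|_{L_2}\le\gamma_t+N\|v\|_{H^1_2}$ for some
predictable $\gamma\in L_2([0,T]\times\Omega)$, and that
\begin{equation}\label{eq:mon}
2(\bA_t(v)-\bA_t(w),v-w)+\|\bB_t(v)-\bB_t(w)\|_{L_2}^2
\le-\kappa\|\nabla(v-w)\|_{L_2}^2+N\|v-w\|_{L_2}^2.
\end{equation}
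Then for each $\cF_0$-measurable $v_0\in L_2(\Omega,L_2)$ there is exactly one
continuous adapted $L_2$-valued process $v\in L_2([0,T]\times\Omega,\dot H^1_2)$
starting from $v_0$ such that $dv=\bA(v)\,dt+\bB^k(v)\,dW^k_t$.
\end{theorem}

\begin{theorem}[{\cite[Thm~2.1]{DG}}]\label{thm:DG}
Let $\bar q\in(d+2,\infty)$ and $p\ge2$. If the right-hand side below is finite,
then \eqref{eq:lin} has a unique solution with $v_0=\psi$, and
\[
\E\|v\|_\infty^p\le N\E\big(\|\psi\|_{L_\infty(G)}+\|\Phi\|_{\bar q}\big)^p,
\qquad N=N(\kappa,K,d,p,\bar q,T,G).
\]
\end{theorem}

\begin{theorem}[{\cite[Thm~1.1]{K07}}]\label{thm:max}
Let $v$ satisfy \eqref{eq:lin} on $[s,s']$ with $F^1=\dots=F^d=0$ and $\Gamma=0$,
and let $\tau$ be a stopping time with values in $[s,s']$. Suppose that $v_s\le0$,
and that $v_t^+\in\dot H^1_2$ and $\bone_{v_t>0}F^0_t\le0$ for almost all
$t\in(s,\tau)$. Then almost surely $v_t\le0$ for all $t\in[s,\tau]$.
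\end{theorem}

The following combination of the last two theorems serves both for existence and
for the boundary estimate.

\begin{lemma}\label{lem:sub}
Let $\bar q\in(d+2,\infty)$ and $p\ge2$. Let $v$ satisfy \eqref{eq:lin} on
$J=[s,s']\subset[0,T]$, with $F^0+\phi$ in place of $F^0$. Suppose that $v_s\le0$,
and that $v_t^+\in\dot H^1_2$ and $\bone_{v_t>0}\phi_t\le0$ for almost all
$t\in J$. Then
\[
\E\|v^+\|_{\infty,J}^p\le N\E\|\Phi\|_{\bar q,J}^p,
\qquad N=N(\kappa,K,d,p,\bar q,T,G).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite. Let $w$ be the solution of
\eqref{eq:lin} with $w_0=0$ and free terms $\bone_J\Phi$, so that $w_s=0$. For
rational $c>0$ put $\tau=\inf\{t\in J:\|w_t\|_{L_\infty(G)}>c\}\wedge s'$. The only
free term in the equation for $v-w-c$ is $\phi$, and before $\tau$ we have
$(v-w-c)^+\le v^+$. Theorem~\ref{thm:max} therefore gives $v\le w+c$ on
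$[s,\tau]$. In particular, $v\le2c$ on $J$ whenever $\|w\|_\infty\le c$. Hence
$\|v^+\|_{\infty,J}\le2\|w\|_\infty$ almost surely, and Theorem~\ref{thm:DG}
applies to $w$.
\end{proof}

\begin{theorem}\label{thm:WP}
Under Assumptions \ref{as:coerc}--\ref{as:data}, equation \eqref{eq:main} has a
unique solution $u$. Outside an event of arbitrarily small probability, $u$
coincides with a solution $v$ of \eqref{eq:lin} for which
$\|v_0\|_{L_\infty(G)}+\|\Phi\|_q$ is bounded by a deterministic constant.
\end{theorem}

\begin{proof}
Let $\bA$ and $\bB$ be the drift and diffusion of \eqref{eq:main}. For bounded
$v,w\in\dot H^1_2$ and $z=v-w$, the left-hand side of \eqref{eq:mon} is at most
\[
-2\kappa\|\nabla z\|_{L_2}^2+N\|z\|_{L_2}\|\nabla z\|_{L_2}+N\|z\|_{L_2}^2,
\]
so \eqref{eq:mon} holds. If $u$ and $u'$ are two solutions, It\^o's formula for the
squared norm \cite{KR} then shows that $e^{-Nt}\|u_t-u_t'\|_{L_2}^2$ is a
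nonnegative local supermartingale starting from $0$. This proves uniqueness, also
for solutions defined only up to a stopping time.

For existence, put $\cK_t=\|\psi\|_{L_\infty(G)}+\|(h,g^0)\|_{q,[0,t]}$ and take an
integer $l\ge1$. Multiply $\psi$ by $\bone_{\cK_0\le l}$ and $(h_t,g^0_t)$ by
$\bone_{\cK_t\le l}$, and replace the argument $y$ of $\bar f,\hat f,\bar g$ by
$\pi(y)=(-l^2)\vee y\wedge l^2$. The new nonlinearities are bounded and satisfy
Assumption~\ref{as:nonlin} with the same $K'$. Theorem~\ref{thm:KR} thus applies to
the truncated equation and yields a process $u^l$.

Apply Lemma~\ref{lem:sub} on $[0,t]$, with $p=\bar q=q$, to
\[
v=\pm u^l-l,\qquad \phi=\pm\big(\bar f(\pi(u^l))-K'\pi(u^l)\big).
\]
The sign condition holds because $\bar f-K'y$ is nonincreasing and vanishes at $0$.
The remaining free terms have norm at most $l+N\|\pi(u^l)\|_{q,[0,t]}$. So, with
$N$ independent of $l$,
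\[
\E\|u^l\|_{\infty,[0,t]}^q\le Nl^q+N\E\|\pi(u^l)\|_{q,[0,t]}^q
\le Nl^q+N\int_0^t\E\|u^l\|_{\infty,[0,s]}^q\,ds.
\]
The middle expression is finite, so Gronwall's lemma gives
$\E\|u^l\|_\infty^q\le Nl^q$. Hence $P(\|u^l\|_\infty>l^2)\le Nl^{-q}$, and
\[
\tau_l=\inf\{t\in[0,T]:\cK_t>l\text{ or }\|u^l_t\|_{L_\infty(G)}>l^2\}
\]
satisfies $P(\tau_l=\infty)\to1$. Before $\tau_l$ no truncation is active, so by
uniqueness $u^l=u^{l'}$ before $\tau_l\wedge\tau_{l'}$. We may therefore set
$u=u^l$ on $\{\tau_l=\infty\}$. This process is adapted, being the limit of $u^l$
in probability, and it is a solution by locality of stochastic integrals. For the
last claim take $v=u^l$ and regard its bounded nonlinear terms as free terms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Simplifying}

By Theorem~\ref{thm:WP}, it suffices to prove the following estimate for linear
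equations and to take $\alpha=1/p$.

\begin{theorem}\label{thm:lin}
Let Assumptions \ref{as:coerc} and \ref{as:coeff} hold and let $q\in(d+2,\infty)$.
There is a $c_0=c_0(K,d,q)$ such that $p:=e^{c_0/\kappa}\ge2$ and the following
holds. If $u$ is a solution of \eqref{eq:lin} and
$\cK:=\|u_0\|_{L_\infty(G)}+\|\Phi\|_q$ has a finite $p$-th moment, then for every
$T_0\in(0,T]$
\[
\E\sup_{(t,x)\in Q_{T_0}}\frac{|u_t(x)|^p}{d(x,\partial G)}\le N\E\cK^p,
\qquad N=N(\kappa,K,d,q,T,T_0,G).
\]
\end{theorem}

From here on, $N$ depends only on the parameters just listed. Take an integer
$n\ge1$ with $2^{-n}\le r_G$, put $\delta=4^{-n}$, and consider the cylinders
\[
U=[s,s+\delta^2]\times(G\cap B_\delta(x_0)),\qquad
x_0\in\partial G,\quad s\in[2\delta,T-\delta^2].
\]

\begin{lemma}\label{lem:cover}
Theorem~\ref{thm:lin} follows if all these cylinders satisfy
\begin{equation}\label{eq:local}
\E\sup_U|u|^p\le N\delta^{d+4}\,\E\cK^p.
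\end{equation}
\end{lemma}

\begin{proof}
For $n\ge n_0(T_0,G)$, the part of $Q_{T_0}$ where
$\delta/8\le d(x,\partial G)<\delta/2$ is covered by $N\delta^{-d-2}$ cylinders.
Its contribution to the expectation in Theorem~\ref{thm:lin} is therefore at most
$N\delta^{-1}\delta^{-d-2}\delta^{d+4}\E\cK^p=N4^{-n}\E\cK^p$, which is summable in
$n$. On the rest of $Q_{T_0}$ the distance to $\partial G$ is bounded below, and
Theorem~\ref{thm:DG} suffices.
\end{proof}

We now fix one cylinder $U$ and translate so that $x_0=0$.

\subsection{The frozen equation}

Let $\zeta$ be a standard Gaussian vector in $\R^d$ on an auxiliary probability
space, with probability $\hat P$ and expectation $\hat\E$. Put
\[
\xi^i_t=\int_0^t\sigma^{ik}_{t'}(0)\,dW^k_{t'},\qquad
A_t=2\int_0^t\bar a_{t'}(0)\,dt',
\]
and for $t'\le t$ define the random convolution operators
\[
\cS_{t',t}\varphi(x)=\hat\E\,\varphi\big(x+\xi_t-\xi_{t'}+(A_t-A_{t'})^{1/2}\zeta\big).
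\]
They preserve order and constants, commute with derivatives, and satisfy
$\cS_{t'',t}\cS_{t',t''}=\cS_{t',t}$ for $t'\le t''\le t$. If $\varphi$ is
$\cF_{t'}$-measurable and bounded together with all its derivatives, then
$V_t=\cS_{t',t}\varphi$ starts from $\varphi$ and obeys
\begin{equation}\label{eq:frozen}
dV=a^{ij}_t(0)D_iD_jV\,dt+\sigma^{ik}_t(0)D_iV\,dW^k_t.
\end{equation}
Indeed, the derivative of $\hat\E\varphi(y+A^{1/2}\zeta)$ with respect to $A$ is
half of its Hessian in $y$. It\^o's formula thus produces the drift
$(\bar a+\frac12\sigma\sigma^*)^{ij}_t(0)D_iD_jV$.

There is a constant $C=C(K,d)\ge1$ such that
\begin{gather}
\hat\E\,e^{|\Sigma^{1/2}\zeta|/p}\le e^{C/p}
\qquad\text{for }0\le\Sigma\le2KI,\ p\ge1,\label{eq:gauss}\\
\E\Big(\exp\Big(\frac2r\sup_{t\in[t',t'+r^2]}|\xi_t-\xi_{t'}|\Big)\,\Big|\,\cF_{t'}\Big)
\le e^C\qquad\text{for }[t',t'+r^2]\subset[0,T].\label{eq:mart}
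\end{gather}
The first bound is clear for $p=1$ and follows for $p>1$ by Jensen's inequality.
For the second, each coordinate of $\xi$ has quadratic variation at most $K^2r^2$
on the interval. By the exponential martingale inequality, the conditional
probability that the supremum exceeds $zr$ is then at most $2de^{-z^2/(2dK^2)}$.
We fix such a $C$ and set
\[
R=C+(d+4)\log4.
\]

The next lemma describes the gain at one scale. The factor $2$ in front of $|y|$
will be absorbed when we pass to a scale half as large.

\begin{lemma}\label{lem:step}
There is a $c_1=c_1(K,d)>0$ with the following property. Let $p\ge e^{c_1/\kappa}$,
let $B\subset B_1$ be a ball of radius $1/8$, and let $Y=y+\Sigma^{1/2}\zeta$ with
$y\in\R^d$ and $2\kappa I\le\Sigma\le2KI$. Then
\[
\hat\E\big(\bone_{Y\notin B}\,e^{|Y|/p}\big)\le e^{(2|y|-R)/p}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the left-hand side is at most
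\begin{equation}\label{eq:split}
e^{(|y|+C)/p}-\hat P(Y\in B).
\end{equation}
This proves the claim if $|y|\ge R+C$. Otherwise put $L=R+2C$. All points of $B$
are within distance $L$ of $y$, so the formula for the Gaussian density gives
\[
\hat P(Y\in B)\ge\eta:=|B_{1/8}|\,(4\pi K)^{-d/2}e^{-L^2/(4\kappa)}.
\]
Since $\kappa\le K$, we can choose $c_1(K,d)$ with $e^{c_1/\kappa}\ge3L/\eta$. Then
$3L/p\le\eta\le1$, and \eqref{eq:split} is at most
\[
e^{L/p}-\eta\le1+\frac{2L}p-\frac{3L}p\le e^{-L/p}\le e^{(2|y|-R)/p}.\qedhere
\]
\end{proof}

We can now choose the exponents. Put
\begin{equation}\label{eq:p}
\bar q=\frac{q+d+2}2,\qquad\eps=\frac1{\bar q}-\frac1q,\qquad
c_0=c_1\vee\Big(K\log\frac{d+5}\eps\Big),\qquad p=e^{c_0/\kappa}.
\end{equation}
Then Lemma~\ref{lem:step} applies, and $\eps p\ge d+5$ because $\kappa\le K$.

\subsection{The barrier}

For $m=0,\dots,n$ let $r_m=2^{-n-m}$, so that $r_0^2=r_n=\delta$. Define times
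$t_0<\dots<t_{n+1}$ by
\[
t_n=s,\qquad t_{m+1}-t_m=r_m^2.
\]
Then $t_{n+1}-t_m\le2r_m^2$. In particular, $J:=[t_0,t_{n+1}]$ lies in $[0,T]$ and
has length at most $2\delta$. Its last piece $[t_n,t_{n+1}]$ is the time interval
of $U$. The size of the noise is measured by
\[
Z_m=\frac1{r_m}\sup_{t\in[t_m,t_{m+1}]}|\xi_t-\xi_{t_m}|,\qquad Z=\sum_{m=0}^nZ_m.
\]
From \eqref{eq:mart} we get, by successive conditioning and by Minkowski's
inequality respectively,
\begin{equation}\label{eq:Z}
\E(e^{2Z}\,|\,\cF_{t_0})\le e^{C(n+1)},\qquad\E(Z^p\,|\,\cF_{t_0})\le Nn^p.
\end{equation}

By \eqref{eq:ball}, there are smooth deterministic functions $\chi_m:\R^d\to[0,1]$
with $|\nabla\chi_m|\le N/r_m$ that equal $1$ on $G$ and outside $B_{r_m}$, and
vanish on some ball of radius $r_m/8$. The barrier is the random field on
$J\times\R^d$ given by
\[
V_{t_0}=1,\qquad V_t=\cS_{t_m,t}(\chi_mV_{t_m})\quad
\text{for }t\in(t_m,t_{m+1}],\ m=0,\dots,n.
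\]
It is adapted, takes values in $[0,1]$, and has bounded spatial derivatives of all
orders. Since $\chi_m=1$ on $G$, its restriction to $G$ is continuous in time and
obeys \eqref{eq:frozen} on all of $J$.

\begin{lemma}\label{lem:barrier}
Almost surely,
\begin{gather}
\sup_UV^p\le Ne^{2Z-Rn},\label{eq:decay}\\
|x|\,|\nabla V_t(x)|\le N(n+Z)\qquad\text{for }t\in J,\ x\in\R^d.\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
We work with a fixed $\omega$. Let $E_m=\sum_{l<m}(2Z_l-R)$. We claim that
\begin{equation}\label{eq:ind}
V_{t_m}(x)\le\exp\Big(\frac1p\Big(E_m+\frac{|x|}{r_m}\Big)\Big),
\qquad x\in\R^d,\ m=0,\dots,n.
\end{equation}
This is clear for $m=0$. Assume it for some $m<n$, and apply Lemma~\ref{lem:step}
with
\[
y=\frac{x+\xi_{t_{m+1}}-\xi_{t_m}}{r_m},\qquad
\Sigma=\frac{A_{t_{m+1}}-A_{t_m}}{r_m^2},
\]
and with $B$ the ball on which $\chi_m(r_m\,\cdot)$ vanishes. This gives
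\[
V_{t_{m+1}}(x)=\hat\E\,(\chi_mV_{t_m})(r_mY)
\le e^{E_m/p}\,\hat\E\big(\bone_{Y\notin B}\,e^{|Y|/p}\big)\le e^{(E_m+2|y|-R)/p}.
\]
As $2|y|\le|x|/r_{m+1}+2Z_m$, the claim follows. For $(t,x)\in U$ we have
$|x|\le r_n$, so \eqref{eq:ind} and \eqref{eq:gauss} yield
\[
V_t(x)\le\cS_{t_n,t}V_{t_n}(x)\le e^{(E_n+1+Z_n+C)/p}.
\]
This proves \eqref{eq:decay}.

For the gradient, the bound
$|\nabla(\chi_mV_{t_m})|\le|\nabla\chi_m|+|\nabla V_{t_m}|$ and induction give
\[
|\nabla V_t|\le\sum_{m:\,t_m<t}\cS_{t_m,t}|\nabla\chi_m|.
\]
Write $X=\xi_t-\xi_{t_m}+(A_t-A_{t_m})^{1/2}\zeta$. If $\nabla\chi_m(x+X)\neq0$,
then $|x|\le r_m+|X|$. Using $t-t_m\le2r_m^2$, we obtain
\[
|x|\,\cS_{t_m,t}|\nabla\chi_m|(x)\le N\Big(1+\frac{\hat\E|X|}{r_m}\Big)
\le N\Big(1+\sum_{l=m}^n2^{m-l}Z_l\Big).
\]
Summing over $m$ proves \eqref{eq:grad}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Let $M=\|u_{t_0}\|_{L_\infty(G)}$. This variable is $\cF_{t_0}$-measurable, and
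$\E M^p\le N\E\cK^p$ by Theorem~\ref{thm:DG}. By \eqref{eq:decay}, \eqref{eq:Z},
and the choice of $R$,
\begin{equation}\label{eq:first}
\E\sup_U(MV)^p\le Ne^{-(R-C)n}\,\E M^p\le N\delta^{d+4}\,\E\cK^p.
\end{equation}

It remains to bound the amount by which $|u|$ exceeds $MV$. For either sign, put
$v=\pm u-MV$ on $J\times G$. Then $v_{t_0}\le0$. Since $0\le v^+\le|u|$, we also
have $v_t^+\in\dot H^1_2$ for almost all $t$. By \eqref{eq:frozen}, $v$ satisfies
\eqref{eq:lin} on $J$ with the free terms $\tilde\Phi$ given by
\begin{align*}
\tilde F^0&=\pm F^0,\\
\tilde F^i&=\pm F^i+M\big(a^{ij}_t(x)-a^{ij}_t(0)\big)D_jV,\\
\tilde\Gamma^k&=\pm\Gamma^k+M\big(\sigma^{ik}_t(x)-\sigma^{ik}_t(0)\big)D_iV.
\end{align*}
The coefficients are Lipschitz, so \eqref{eq:grad} gives
$|\tilde\Phi|\le|\Phi|+NM(n+Z)$. As $J$ has length at most $2\delta$, H\"older's
inequality yields
\[
\|\tilde\Phi\|_{\bar q,J}\le N\delta^\eps\|\tilde\Phi\|_{q,J}
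\le N\delta^\eps\big(\cK+M(n+Z)\big).
\]
Apply Lemma~\ref{lem:sub} with $\phi=0$, for both signs, and then \eqref{eq:Z}:
\begin{equation}\label{eq:second}
\E\big\|(|u|-MV)^+\big\|_{\infty,J}^p\le Nn^p\delta^{\eps p}\,\E\cK^p
\le N\delta^{d+4}\,\E\cK^p.
\end{equation}
The last step uses $\eps p\ge d+5$ and $n^p4^{-n}\le N$. Together,
\eqref{eq:first} and \eqref{eq:second} give \eqref{eq:local}. By
Lemma~\ref{lem:cover}, this proves Theorem~\ref{thm:lin}, and hence
Theorem~\ref{thm:main}, with $c_0$ as in \eqref{eq:p}.\qed

\end{document}
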